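\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Dual-Inertial Bregman Methods with a Kernel-Only Momentum Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dual-inertial (DI) Bregman proximal methods apply Nesterov momentum in mirror coordinates. Chen proved a last-iterate rate $\cO((1+\log N)/N^2)$ for them under a curvature bound along the trajectory. We remove both the logarithm and the trajectory condition by testing the momentum before each proximal call. The test uses three Bregman divergences and no objective values. Restarting on failure gives an explicit $\cO(N^{-2})$ bound for smooth kernels and interior minimizers, with no growth condition. Applying the test block by block gives $\cO(N^{-2})$ for boundary minimizers as well, once the damping is large enough. A combination of the two needs no tuning of the damping and has error $o(T^{-2})$ after $T$ proximal calls on every solvable relatively smooth convex problem, for a class of kernels that includes the Shannon, Fermi--Dirac and separable Hellinger kernels. Some change to the original method is necessary: it can fail to converge for the Shannon entropy in dimension four, and the logarithm in its dimension-free bound is attained.
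\end{abstract}

\section{Introduction}

We consider the convex problem
\begin{equation}\label{eq:problem}
F^*=\min_{x\in\dom\omega}F(x),\qquad F=f+h,
\end{equation}
where $\omega$ is a Legendre kernel and $f$ is smooth relative to $\omega$. Let $P_\lambda$ be the Bregman proximal gradient map with stepsize $\lambda$, and write $H=\omega^*$, $D=D_\omega$ and $u_k=\nabla\omega(x_k)$. The \emph{dual-inertial} (DI) scheme of Chen~\cite{chen}, indexed here from zero, is
\begin{equation}\label{eq:di}
w_k=\nabla H\bigl(u_k+\mu_k(u_k-u_{k-1})\bigr),\qquad
x_{k+1}=P_\lambda(w_k),\qquad u_{-1}=u_0,
\end{equation}
with the standard weights
\begin{equation}\label{eq:weights}
t_0=1,\qquad t_{k+1}=\tfrac12\Bigl(1+\sqrt{1+4t_k^2}\Bigr),\qquad \mu_k=(t_k-1)/t_{k+1}.
\end{equation}
For a minimizer $x^*$, put $E_0=\lambda(F(x_0)-F^*)+D(x^*,x_0)$. When $H$ is $C^3$, Theorem~4.5 of~\cite{chen} gives
\begin{equation}\label{eq:chen}
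\lambda t_N^2\bigl(F(x_N)-F^*\bigr)\le E_0+c\,(1+\log N)\max_{1\le k\le N}\eta_k
\end{equation}
with an absolute constant $c$, where
\[
\eta_k=\sup_{0\le\tau\le1}\bigl[\nabla^3H(u_{k-1}+\tau d_k)[d_k,d_k,d_k]\bigr]_+,
\qquad d_k=t_k(u_k-u_{k-1}).
\]
This bound is conditional, because $\eta_k$ depends on the run. The two safeguards in~\cite{chen} guarantee $\cO(T^{-1})$ after $T$ proximal calls. To guarantee $\cO(T^{-2})$, the restarted method S-DI assumes quadratic growth or weak sharpness at interior minimizers, and the substep method DI-FS assumes a bound on its own running cost.

Our approach is to decide whether to use momentum before calling $P_\lambda$. Fix a damping parameter $\alpha>3$ and put $\beta_k=k/(k+\alpha)$. Given consecutive iterates $x^-,x$ and a counter $k\ge1$, form
\begin{equation}\label{eq:trial}
\widetilde w=\nabla H\bigl(\nabla\omega(x)+\beta_k(\nabla\omega(x)-\nabla\omega(x^-))\bigr),
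\end{equation}
and accept this center if
\begin{equation}\label{eq:test}
(k+4)\,D(x,\widetilde w)+2\beta_k\,D(x,x^-)\le k\,D(x^-,x).
\end{equation}
Only the kernel is evaluated, so a rejection wastes no proximal call.

\subsection{Background and Related Work}

Under relative smoothness, the Bregman proximal gradient method has rate $\cO(T^{-1})$~\cite{bbt,lfn}. Dragomir et al.~\cite{dragomir} showed that this is optimal over all kernels. Aguirre and Ostrovskii~\cite{aguirre} proved an $\Omega(T^{-1})$ lower bound for the entropy on the simplex. Both constructions let the dimension grow with $T$. They leave room for accelerated rates whose constants depend on the instance, which is the kind studied in~\cite{chen} and here.

Most such rates rest on a scaling or compatibility condition~\cite{hanzely,yangtoh,xuchen}, or on quantities observed during the run. Examples of the latter are the accepted gains of Hanzely et al.~\cite{hanzely} and the local distortion of Scieur~\cite{scieur}. Two results come closest to ours. Yamashita, Takahashi and Takeda~\cite{yamashita} prove an a priori $\cO(N^{-2})$ rate for a backtracking method with primal interpolation. Their hypotheses include an interior minimizer and weak convexity of $D(x^*,\cdot)$ relative to an auxiliary kernel. For the Shannon entropy, Merchav, Sabach and Teboulle~\cite{merchav} allow boundary minimizers and obtain $\cO((1+\log N)/N^2)$, provided the iterates stay away from zero on the support of a solution. Our entropy bound has neither the logarithm nor this proviso.

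Several ingredients are borrowed. Rules of the form $D(x_k,w_k)\le\rho D(x_{k-1},x_k)$ were used for nonconvex problems, with primal extrapolation, in~\cite{zhang,mukkamala}. Adaptive restart follows~\cite{odonoghue}, and coordinatewise masks on momentum updates appear in~\cite{liang}. Pairing a mechanical energy with a second-order inequality for the distance to a minimizer is classical in Hilbert space~\cite{alvarez,chambolle}, where $\alpha>3$ gives $o(N^{-2})$~\cite{peypouquet}. Our multipliers in Section~\ref{sec:energy} are a finite-horizon version of those of Attouch and Cabot~\cite{cabot}. The mechanism in our divergence example is related to the instability of accelerated value iteration~\cite{goyal}.

\subsection{Contributions and Organization}

Table~\ref{tab:summary} compares our guarantees with those of~\cite{chen}.

\begin{table}[htbp]
\centering\footnotesize
\caption{Guarantees for dual-inertial methods}\label{tab:summary}
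\smallskip
\begin{tabular}{@{}llllll@{}}
\toprule
Method & Key conditions & Boundary $x^*$ & Condition type & Guarantee & Ref.\\
\midrule
DI & $\sup_k\eta_k<\infty$ & Allowed & Trajectory & $\cO(N^{-2}\log N)$ & \cite[Thm.~4.5]{chen}\\
S-DI & Quadratic growth & Excluded & Objective & $\cO(T^{-2})$ & \cite[Thm.~5.5]{chen}\\
DI-FS & Fallback cost $\cO(N)$ & Allowed & Trajectory & $\cO(T^{-2})$ & \cite[Thm.~6.2]{chen}\\
\midrule
R-DI & None & Allowed & None & $\cO(T^{-1})$ & Thm.~\ref{thm:restart}\\
R-DI & Smooth kernel & Excluded & A priori & $\cO(T^{-2})$ & Thm.~\ref{thm:restart}\\
B-DI & Regular kernel, large $\alpha$ & Allowed & A priori & $\cO(T^{-2})$ & Thm.~\ref{thm:block}\\
A-DI & Regular kernel & Allowed & Kernel only & $o(T^{-2})$ & Thm.~\ref{thm:anchor}\\
\bottomrule
\end{tabular}

\smallskip
$N$: iterations; $T$: proximal calls. For R-DI and B-DI, $T=N$.\\
Smooth kernels are defined in Section~\ref{ssec:geometry}, regular kernels in Assumption~\ref{ass:regular}.
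\end{table}

\begin{enumerate}
\item The restarted method R-DI rejects only finitely many centers when the kernel is smooth and some minimizer is interior. We bound the number of rejections explicitly and obtain a last-iterate $\cO(N^{-2})$ rate without any growth condition.

\item The blockwise method B-DI never restarts. For regular kernels it satisfies
\[
F(x_N)-F^*\le\frac{2(\alpha+1)E_0}{\lambda N^2},
\]
also at boundary minimizers, if $\alpha$ exceeds a threshold determined by $\omega$, $x^*$ and $E_0$. The anchored method A-DI removes the threshold. For every $\alpha>3$ and every instance, its error is $o(T^{-2})$.

\item Neither improvement is available for the untested scheme. It can fail to converge on a relatively strongly convex, entropy-smooth problem in $\R^4$, and the factor $\log N$ in~\eqref{eq:chen} cannot be reduced.
\end{enumerate}

Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:test} studies the test, and Section~\ref{sec:energy} proves the energy inequality behind all three methods. Sections~\ref{sec:restart} and~\ref{sec:block} treat the restarted and blockwise safeguards. Section~\ref{sec:limits} states the counterexamples, whose proofs are in the appendices, and Section~\ref{sec:conclusion} concludes.

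\section{Preliminaries}\label{sec:prelim}

Assumptions~\ref{ass:kernel} and~\ref{ass:objective} hold throughout. They are the standing assumptions of~\cite{chen}, together with its stepsize bound.

\subsection{Bregman Geometry and Local Curvature}\label{ssec:geometry}

\begin{assumption}\label{ass:kernel}
The kernel $\omega$ is a closed proper supercoercive function of Legendre type on $\R^n$.
\end{assumption}

Let $C=\operatorname{int}\dom\omega$ and $D(x,y)=\omega(x)-\omega(y)-\ip{\nabla\omega(y)}{x-y}$. The conjugate $H$ is finite, differentiable and strictly convex, and $\nabla H:\R^n\to C$ is a homeomorphism with inverse $\nabla\omega$~\cite[Theorem~26.5]{rockafellar}. For $x,y\in C$ we have $D(x,y)=D_H(\nabla\omega(y),\nabla\omega(x))$. For $z\in\dom\omega$, define
\[
\Psi_z(u):=D(z,\nabla H(u))=\omega(z)+H(u)-\ip uz .
\]
Since $\Psi_z-H$ is affine,
\begin{equation}\label{eq:expand}
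\Psi_z(u')=\Psi_z(u)+\ip{u'-u}{\nabla H(u)-z}+D_H(u',u).
\end{equation}
If $z\in C$, the convex function $\Psi_z\ge0$ vanishes only at $\nabla\omega(z)$. Its sublevel sets are then compact, and they shrink to this point as the level tends to zero.

We call $\omega$ \emph{smooth} if $\nabla^2H$ exists, is positive definite and is locally Lipschitz. This holds if $\omega\in C^3(C)$ and $\nabla^2\omega\succ0$. For a smooth kernel, let $\|y\|_u^2=\ip{\nabla^2H(u)y}{y}$, with dual norm $\|\cdot\|_u^*$. Let $M(u)$ be the infimum of all $M>0$ such that
\begin{equation}\label{eq:modulus}
\bigl|\,\|y\|_{u+y}^2-\|y\|_u^2\,\bigr|\le M\|y\|_u^3
\qquad\text{whenever }M\|y\|_u\le1 .
\end{equation}
This is a local self-concordance constant, and it is bounded on compact sets. Indeed, if $\nabla^2H(u)\succeq mI$ and $\nabla^2H$ is $\Lambda$-Lipschitz on the unit ball around $u$, then $M=\max\{m^{-1/2},\Lambda m^{-3/2}\}$ satisfies~\eqref{eq:modulus}.

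\subsection{Objective Assumptions and the Proximal Step}

\begin{assumption}\label{ass:objective}
The functions $F=f+h$ and $h$ are proper, closed and convex, and $\dom F\cap C\ne\varnothing$. On $C$, the function $f$ is differentiable, and both $f$ and $L\omega-f$ are convex. Problem~\eqref{eq:problem} has a minimizer $x^*\in\dom\omega$. The stepsize satisfies $\lambda>0$ and $\lambda L\le1$.
\end{assumption}

For $w\in C$, let
\[
P_\lambda(w)=\argmin_y\bigl\{\ip{\nabla f(w)}{y}+h(y)+\lambda^{-1}D(y,w)\bigr\}.
\]
By~\cite[Lemma~2.3]{chen}, the point $p=P_\lambda(w)$ is unique and lies in $\dom F\cap C$. It is characterized by
\begin{equation}\label{eq:optimality}
g:=\lambda^{-1}\bigl(\nabla\omega(w)-\nabla\omega(p)\bigr)\in\nabla f(w)+\partial h(p).
\end{equation}
The case $f=0$ is the Bregman proximal point step. All methods start from some $x_0\in\dom F\cap C$. The following estimate is standard~\cite{bbt}.

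\begin{lemma}\label{lem:descent}
For $w\in C$, $p=P_\lambda(w)$ and $z\in\dom F\cap\dom\omega$,
\[
\lambda\bigl(F(p)-F(z)\bigr)+D(z,p)\le D(z,w).
\]
\end{lemma}

\begin{proof}
If $z\in C$, convexity and relative smoothness give $F(p)-F(z)\le\ip g{p-z}+LD(p,w)$. By~\eqref{eq:expand}, $\lambda\ip g{p-z}=D(z,w)-D(z,p)-D(p,w)$, and the claim follows from $\lambda L\le1$. For $z\notin C$, approach $z$ along the segment from $p$. The closed convex functions $F$ and $\omega$ are continuous on this segment.
\end{proof}

\section{The Momentum Test}\label{sec:test}

Put $u=\nabla\omega(x^-)$ and $b=\nabla\omega(x)-u$. The three divergences in~\eqref{eq:test} are
\[
K=D_H(u+b,u),\qquad \bar K=D_H(u,u+b),\qquad J=D_H\bigl(u+(1+\beta_k)b,\,u+b\bigr),
\]
and the test reads $(k+4)J+2\beta_k\bar K\le kK$. The next lemma shows that a rejection requires both a rise in curvature and a long step.

\begin{lemma}[Rejected steps]\label{lem:reject}
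Let $\omega$ be smooth, $m(t)=\|b\|_{u+tb}^2$ and $\varepsilon_k=(\alpha-3)/(k+\alpha)$.
\begin{enumerate}
\item If $m$ is nonincreasing on $[0,2]$, then the test holds.
\item If the test fails, then
\[
\varepsilon_k\|b\|_u\le5M(u)K\qquad\text{and}\qquad\varepsilon_k^2\le10M(u)^2K .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta=\beta_k$. Taylor's formula gives
\[
K=\int_0^1(1-t)m(t)\,dt,\qquad
\bar K=\int_0^1t\,m(t)\,dt,\qquad
J=\int_1^{1+\beta}(1+\beta-t)m(t)\,dt .
\]
Moreover,
\begin{equation}\label{eq:slack}
\frac{(k+4)\beta^2+2\beta}{k}
=1-\frac{2(\alpha-3)k+\alpha(\alpha-2)}{(k+\alpha)^2}\le1-\varepsilon_k .
\end{equation}
If $m$ is nonincreasing, then $\bar K\le K$ and $J\le\beta^2m(1)/2\le\beta^2K$. Part~1 follows from~\eqref{eq:slack}.

For part~2, take any $M>0$ satisfying~\eqref{eq:modulus}, and set $r=\|b\|_u$ and $\xi=Mr$. Suppose first that $\xi\le\varepsilon_k/2$. Applying~\eqref{eq:modulus} to $y=tb$ gives $|m(t)-r^2|\le\xi tr^2$ on $[0,2]$. Hence
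\begin{equation}\label{eq:short}
K\ge\frac{r^2}2\Bigl(1-\frac\xi3\Bigr),\qquad
\bar K\le\frac{r^2}2\Bigl(1+\frac{2\xi}3\Bigr),\qquad
J\le\frac{\beta^2r^2}2\Bigl(1+\frac{4\xi}3\Bigr).
\end{equation}
Since $(1-\varepsilon_k)(1+4\xi/3)\le1-\xi/3$, the test holds by~\eqref{eq:slack}.

A failure therefore implies $r>r_0:=\varepsilon_k/(2M)$. The function $t\mapsto D_H(u+tb,u)$ is convex and vanishes at zero. Applying the first bound in~\eqref{eq:short} to $(r_0/r)b$, we obtain
\[
K\ge\frac r{r_0}D_H\Bigl(u+\frac{r_0}rb,\,u\Bigr)\ge\frac5{12}\,rr_0\ge\frac{\varepsilon_kr}{5M}\ge\frac{\varepsilon_k^2}{10M^2}.
\]
Letting $M$ decrease to $M(u)$ proves part~2.
\end{proof}

\section{An Energy Inequality for the Main Iterates}\label{sec:energy}

Fix a minimizer $x^*$. Let $x_{k+1}=P_\lambda(w_k)$, where $w_0=x_0$ and the other centers $w_k\in C$ are arbitrary. Define
\[
\phi_k=\lambda\bigl(F(x_k)-F^*\bigr),\quad
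D_k=D(x^*,x_k),\quad
K_k=D(x_{k-1},x_k),\quad
J_k=D(x_k,w_k),
\]
and
\[
E_k=\phi_k+D_k,\qquad W_k=\phi_k+K_k .
\]
For $k\ge1$, we call $w_k$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
e_k:=\frac k2(K_k-J_k)-J_k\ge0
\qquad\text{and}\qquad
D(x^*,w_k)\le D_k+\beta_k(D_k-D_{k-1})+e_k .
\end{equation}

\begin{lemma}\label{lem:accepted}
If $(x_{k-1},x_k)$ passes the test~\eqref{eq:test} with counter $k$, then $w_k=\widetilde w$ satisfies~\eqref{eq:admissible}. This remains true with any point of $\dom\omega$ in place of $x^*$.
\end{lemma}

\begin{proof}
Use~\eqref{eq:expand} with base point $u_k$, once at $u'=u_{k-1}$ and once at $u'=\nabla\omega(\widetilde w)$. Eliminating the inner product gives
\begin{equation}\label{eq:identity}
D(x^*,\widetilde w)=D_k+\beta_k(D_k-D_{k-1})+\beta_kD(x_k,x_{k-1})+J_k .
\end{equation}
The test says exactly that the sum of the last two terms, which is nonnegative, is at most $e_k$.
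\end{proof}

The energy in~\cite{chen} controls the distance from $x^*$ to an auxiliary point. The next inequality controls the distance to $x_N$ itself, together with the length of the last step.

\begin{theorem}[Energy inequality]\label{thm:energy}
Let $N\ge1$, and suppose that $w_1,\dots,w_{N-1}$ are admissible. Then $W_N\le\dots\le W_1\le\phi_0$ and
\begin{equation}\label{eq:energy}
E_N+B_NW_N\le E_0,\qquad B_N:=\frac{N(N+2\alpha+1)}{2(\alpha+1)} .
\end{equation}
\end{theorem}

\begin{proof}
Put $V_k=\phi_k+J_k$, so that $V_0=\phi_0$. Lemma~\ref{lem:descent} with $z=x_k$ gives $W_{k+1}\le V_k$. Since $e_k\ge0$, we have $J_k\le K_k$ and $V_k\le W_k$. This proves the monotonicity of $W_k$, and also
\begin{equation}\label{eq:dissipation}
0\le K_k-J_k\le V_{k-1}-V_k,\qquad 1\le k<N .
\end{equation}
Put $\Delta_k=D_k-D_{k-1}$ and $\Delta_0=e_0=0$. Lemma~\ref{lem:descent} with $z=x^*$, together with~\eqref{eq:admissible}, gives
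\begin{equation}\label{eq:second}
\phi_{k+1}+\Delta_{k+1}-\beta_k\Delta_k\le e_k,\qquad 0\le k<N .
\end{equation}

Define multipliers by $\gamma_{N+1}=0$ and $\gamma_k=1+\beta_k\gamma_{k+1}$ for $0\le k\le N$. Thus $\gamma_0=\gamma_N=1$. Since $\beta_0=0$, every sequence $(y_k)$ satisfies
\begin{equation}\label{eq:adjoint}
\sum_{k=0}^{N-1}\gamma_{k+1}(y_{k+1}-\beta_ky_k)=\sum_{k=1}^Ny_k .
\end{equation}
Multiply~\eqref{eq:second} by $\gamma_{k+1}$ and sum, using~\eqref{eq:adjoint} with $y_k=\Delta_k$. Adding $\sum_{k=1}^{N-1}\gamma_kJ_k$ to both sides yields
\begin{equation}\label{eq:summed}
E_N-E_0+\sum_{k=0}^{N-1}\gamma_kV_k\le\sum_{k=1}^{N-1}(\gamma_{k+1}e_k+\gamma_kJ_k).
\end{equation}

To bound the right side, let $\nu_k=\gamma_k/(k+\alpha-1)$. Then $(k+\alpha-1)\nu_k=1+k\nu_{k+1}$, so $\nu_k$ is a convex combination of $1/(\alpha-1)$ and $\nu_{k+1}$. Backward induction from $\nu_{N+1}=0$ gives $\nu_{k+1}\le\nu_k\le1/(\alpha-1)$. Therefore $\max\{\gamma_k,\gamma_{k+1}\}\le(k+\alpha)\nu_k$ and, because $\alpha\ge3$,
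\[
\Gamma_k:=\sum_{i=0}^{k-1}\gamma_i\ge\nu_k\sum_{i=0}^{k-1}(i+\alpha-1)\ge\frac k2(k+\alpha)\nu_k .
\]
Both $e_k$ and $J_k$ are nonnegative, and their sum is $\frac k2(K_k-J_k)$. Hence~\eqref{eq:dissipation} gives
\[
\gamma_{k+1}e_k+\gamma_kJ_k\le\Gamma_k(V_{k-1}-V_k).
\]
Summation by parts gives
\[
\sum_{k=0}^{N-1}\gamma_kV_k=\Gamma_NV_{N-1}+\sum_{k=1}^{N-1}\Gamma_k(V_{k-1}-V_k).
\]
Substituting these two relations into~\eqref{eq:summed}, we get $E_N+\Gamma_NV_{N-1}\le E_0$.

Finally, the sequence $y_k=(k+\alpha)/(\alpha+1)$ satisfies $y_{k+1}-\beta_ky_k=1$. By~\eqref{eq:adjoint} and $\gamma_0=\gamma_N$, we have $\Gamma_N=\sum_{k=1}^Ny_k=B_N$. Since $W_N\le V_{N-1}$, this proves~\eqref{eq:energy}.
\end{proof}

\section{Restart-Based Safeguard}\label{sec:restart}

After a rejection, Algorithm~\ref{alg:restart} resets the counter and continues from the current iterate.

\begin{algorithm}[htbp]
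\caption{Restarted dual-inertial method (R-DI)}\label{alg:restart}
\begin{algorithmic}[1]
\REQUIRE $x_0\in\dom F\cap C$ and $\alpha>3$.
\STATE Set $x_1=P_\lambda(x_0)$ and $k=1$.
\FOR{$j=1,2,\dots$}
\STATE Form $\widetilde w$ by~\eqref{eq:trial} from $(x^-,x)=(x_{j-1},x_j)$ and the counter $k$.
\IF{\eqref{eq:test} holds}
\STATE Set $x_{j+1}=P_\lambda(\widetilde w)$ and $k=k+1$.
\ELSE
\STATE Set $x_{j+1}=P_\lambda(x_j)$ and $k=1$.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Finite restart without growth conditions]\label{thm:restart}
Let $R_N$ be the number of rejections made by Algorithm~\ref{alg:restart} in computing $x_N$.
\begin{enumerate}
\item For every minimizer $x^*$ and every $N\ge1$, we have $E_N\le E_0$ and
\[
F(x_N)-F^*\le\frac{E_0}\lambda\min\Bigl\{\frac1N,\ \frac{2(\alpha+1)(R_N+1)}{N^2}\Bigr\}.
\]
\item Suppose that $\omega$ is smooth and $x^*\in C$. Then $M_*:=\sup\{M(u):\Psi_{x^*}(u)\le E_0\}$ is finite, and for every $N$,
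\[
R_N\le10\Bigl(\frac{\alpha+1}{\alpha-3}\Bigr)^2M_*^2E_0 .
\]
In particular, $\alpha=7$ gives
\[
F(x_N)-F^*\le\frac{16E_0\,(1+40M_*^2E_0)}{\lambda N^2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $R=R_N$. Let $n_1<\dots<n_R$ be the indices $j$ at which the test fails. Put $n_0=0$, $n_{R+1}=N$ and $\ell_i=n_i-n_{i-1}\ge1$. By Lemma~\ref{lem:accepted}, Theorem~\ref{thm:energy} applies to each epoch $x_{n_{i-1}},\dots,x_{n_i}$. Thus $W_j$ is nonincreasing along the whole run, and
\begin{equation}\label{eq:epochs}
E_N+\sum_{i=1}^{R+1}B_{\ell_i}W_{n_i}\le E_0 .
\end{equation}
We have $W_{n_i}\ge\phi_N$ and $B_\ell\ge\max\{\ell,\ell^2/(2\alpha+2)\}$. Since $\sum_i\ell_i=N$ and $\sum_i\ell_i^2\ge N^2/(R+1)$, part~1 follows.

For part~2, the set $\{\Psi_{x^*}\le E_0\}$ is compact, so $M_*<\infty$. By part~1, this set contains every $u_j$. For $i\le R$, the test fails at $n_i$ with counter $\ell_i$, so Lemma~\ref{lem:reject} gives $\varepsilon_{\ell_i}^2\le10M_*^2W_{n_i}$. The identity
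\[
(\alpha+1)\ell(\ell+2\alpha+1)-2(\ell+\alpha)^2=(\ell-1)\bigl((\alpha-1)\ell+2\alpha^2\bigr)
\]
shows that $B_\ell\varepsilon_\ell^2\ge(\alpha-3)^2/(\alpha+1)^2$ for all $\ell\ge1$. Substitution into~\eqref{eq:epochs} bounds $R$.
\end{proof}

Compared with the finite-restart theorem~\cite[Theorem~5.5]{chen}, part~2 needs neither quadratic growth nor $\lambda L<1$, and it concerns the last iterate. In exchange, it asks for a locally Lipschitz Hessian instead of one that is continuous near $x^*$.

\section{Non-Restarting Safeguard with Blockwise Rejection}\label{sec:block}

At a boundary minimizer, $M_*$ can be infinite. For the entropy, a tiny coordinate that grows quickly may cause a rejection while carrying almost no energy. We therefore discard momentum only in the blocks that fail the test.

\subsection{Regular Kernels}

\begin{assumption}[Regular kernel]\label{ass:regular}
The kernel is a finite sum $\omega(x)=\sum_i\omega_i(x^i)$ over blocks of variables. Each $\omega_i$ is a smooth kernel, and one of the following holds:
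\begin{enumerate}
\item $\dom\omega_i$ is open;
\item the block is one-dimensional, and $\omega_i''$ is monotone near each endpoint that belongs to $\dom\omega_i$.
\end{enumerate}
\end{assumption}

The first case includes $\frac12\|x\|^2+\frac14\|x\|^4$ and the quadratically regularized Burg and log-determinant kernels. The second includes
\[
x\log x-x,\qquad x\log x+(1-x)\log(1-x),\qquad -\sqrt{1-x^2}.
\]
Neither $f$ nor $h$ has to be separable. In particular, $h$ may encode convex constraints.

Let $H_i=\omega_i^*$, and let $M_i$ be the corresponding constant from~\eqref{eq:modulus}. Fix a minimizer $x^*$. We attach a \emph{tail} $\mathcal T_i$ to each block. If $x^{*i}$ is interior, set $\mathcal T_i=\varnothing$. If $x^{*i}=a$ is a left endpoint, choose an interval $(a,a')$ on which $\omega_i''$ is monotone, and set
\[
\mathcal T_i=\omega_i'\bigl((a,a')\bigr)=(-\infty,u^\circ),\qquad u^\circ\le+\infty .
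\]
Since $\omega_i'\to-\infty$ at $a$, the function $\omega_i''$ is unbounded near $a$, so it is nonincreasing on $(a,a')$. Hence $H_i''$ is nondecreasing on $\mathcal T_i$. Right endpoints are treated by reflection, here and below. Define
\[
\mathcal U_i(E)=\{u:\Psi_{x^{*i}}(u)\le E\}\setminus\mathcal T_i,\qquad
\kappa(x^*,E)=\max_i\sup_{u\in\mathcal U_i(E)}M_i(u)\,\bigl\|x^{*i}-\nabla H_i(u)\bigr\|_u^*,
\]
where the supremum over an empty set is zero.

\begin{lemma}\label{lem:kappa}
Under Assumption~\ref{ass:regular}, $\kappa(x^*,E)$ is finite for every $E\ge0$ and tends to zero as $E\downarrow0$.
\end{lemma}

\begin{proof}
If $x^{*i}$ is interior, $\mathcal U_i(E)$ is compact and shrinks to $\nabla\omega_i(x^{*i})$. If $x^{*i}=a$ is a left endpoint, then $\Psi_a$ is positive, convex and strictly increasing. In that case $\mathcal U_i(E)$ is compact, and it is empty for small $E$. Both claims follow because $M_i$ is bounded on compact sets.
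\end{proof}

\subsection{Acceleration at Boundary Minimizers}

\begin{algorithm}[htbp]
\caption{Blockwise dual-inertial method (B-DI)}\label{alg:block}
\begin{algorithmic}[1]
\REQUIRE $x_0\in\dom F\cap C$ and $\alpha>3$.
\STATE Set $x_1=P_\lambda(x_0)$.
\FOR{$k=1,2,\dots$}
\STATE Form $\widetilde w$ by~\eqref{eq:trial} from $(x^-,x)=(x_{k-1},x_k)$ and the counter $k$.
\STATE For each block $i$, set $w_k^i=\widetilde w^i$ if~\eqref{eq:test} holds for $\omega_i$, and $w_k^i=x_k^i$ otherwise.
\STATE Set $x_{k+1}=P_\lambda(w_k)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[A priori last-iterate rate]\label{thm:block}
Under Assumption~\ref{ass:regular}, let $x^*$ be any minimizer. If $\alpha>3$ satisfies $\alpha\ge3+10\,\kappa(x^*,E_0)$, then for every $N\ge1$ Algorithm~\ref{alg:block} satisfies~\eqref{eq:energy}. In particular,
\[
F(x_N)-F^*\le\frac{2(\alpha+1)E_0}{\lambda N(N+2\alpha+1)} .
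\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:energy}, it suffices to prove by induction that every center is admissible. Suppose that $w_1,\dots,w_{k-1}$ are admissible. Then $D_{k-1}\le E_{k-1}\le E_0$. All quantities in~\eqref{eq:admissible} are sums over blocks, so we check the two inequalities block by block. Lemma~\ref{lem:accepted} covers the blocks that pass the test.

Let block $i$ fail. Write $z=x^{*i}$, $u=u_{k-1}^i$, $b=u_k^i-u$ and $K=D_{H_i}(u+b,u)$. This block contributes $0$ to $J_k$ and $kK/2\ge0$ to $e_k$. We must show that $\beta_k(\Psi_z(u)-\Psi_z(u+b))\le kK/2$. By~\eqref{eq:expand}, it is enough to prove
\begin{equation}\label{eq:loss}
\ip b{z-\nabla H_i(u)}\le\frac{k+\alpha}2K .
\end{equation}

Suppose that $u\in\mathcal T_i$, with $z$ a left endpoint. If $b\le0$, then $t\mapsto H_i''(u+tb)$ is nonincreasing for $t\ge0$, and the test would hold by Lemma~\ref{lem:reject}(1). Thus $b>0$, and the left side of~\eqref{eq:loss} is negative.

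Otherwise $u\in\mathcal U_i(E_0)$, because $\Psi_z(u)\le D_{k-1}\le E_0$. Lemma~\ref{lem:reject}(2) then gives
\[
\ip b{z-\nabla H_i(u)}\le\|b\|_u\,\|z-\nabla H_i(u)\|_u^*
\le\frac{5\kappa(x^*,E_0)}{\alpha-3}(k+\alpha)K\le\frac{k+\alpha}2K .\qedhere
\]
\end{proof}

\begin{corollary}[Shannon entropy]\label{cor:entropy}
Let $\omega(x)=\sum_i(x_i\log x_i-x_i)$, with one block per coordinate. Let $\rho$ be the smallest positive coordinate of $x^*$, with $\rho=\infty$ if $x^*=0$. The conclusion of Theorem~\ref{thm:block} holds if
\[
\alpha\ge3+20\,e^{1+E_0/\rho}.
\]
If $E_0\le\rho/6$, it holds for every $\alpha\ge23$.
\end{corollary}

\begin{proof}
If $x_i^*=0$, take $\mathcal T_i=\R$, so that this coordinate does not contribute to $\kappa$. Now let $z=x_i^*>0$ and $x=e^u$. Since $|e^y-1|\le2|y|$ for $|y|\le1/2$, we have $M_i(u)\le2/\sqrt x$. The product in the definition of $\kappa$ is therefore at most $2|z/x-1|$. The constraint $z\log(z/x)-z+x\le E_0$ gives $z/x\le e^{1+E_0/\rho}$. If $E_0\le\rho/6$, it gives $z/x\le2$, because $\log2-1/2>1/6$.
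\end{proof}

\subsection{Removing the Condition on the Damping}

The threshold in Theorem~\ref{thm:block} depends on $x^*$. By Lemma~\ref{lem:kappa}, however, every $\alpha>3$ works from starting points of small energy. Algorithm~\ref{alg:anchor} uses R-DI to supply such points.

\begin{algorithm}[htbp]
\caption{Anchored dual-inertial method (A-DI)}\label{alg:anchor}
\begin{algorithmic}[1]
\REQUIRE $c_0=x_0\in\dom F\cap C$ and $\alpha>3$.
\FOR{$j=0,1,\dots$}
\STATE Run B-DI from $c_j$ for $2^j$ proximal calls, and let $y_j$ be its last iterate.
\STATE Run R-DI from $c_j$ for $2^j$ proximal calls, and let $c_{j+1}$ be its last iterate.
\STATE Output whichever of $y_j$ and $c_{j+1}$ has the smaller objective value.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Acceleration on every instance]\label{thm:anchor}
Under Assumption~\ref{ass:regular}, fix any $\alpha>3$. Let $\widehat x_T$ be the latest output of Algorithm~\ref{alg:anchor} after $T\ge2$ proximal calls. Then
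\[
F(\widehat x_T)-F^*\le\frac{8E_0}{\lambda T}
\qquad\text{and}\qquad
\lim_{T\to\infty}T^2\bigl(F(\widehat x_T)-F^*\bigr)=0 .
\]
\end{theorem}

\begin{proof}
Rounds $0,\dots,j$ use $2^{j+2}-2$ calls, so the last completed round satisfies $2^j>T/8$. For a minimizer $z$, put $\mathcal E_z(c)=\lambda(F(c)-F^*)+D(z,c)$. By Theorem~\ref{thm:restart}(1), the sequence $\mathcal E_z(c_j)$ is nonincreasing for every such $z$, and $\lambda(F(c_{j+1})-F^*)\le2^{-j}E_0$. This proves the first bound.

We next find a minimizer $\bar x$ with $\mathcal E_{\bar x}(c_j)\to0$. We have $D(x^*,c_j)\le E_0$ for all $j$. If $x^{*i}$ is interior, the blocks $c_j^i$ stay in a compact subset of the interior of $\dom\omega_i$. If $x^{*i}=a$ is a left endpoint, they stay in an interval $[a,a'']$ with $a''$ interior, since $\Psi_a(u)\to\infty$ as $u\to+\infty$. A subsequence of $(c_j)$ therefore converges to some $\bar x\in\dom\omega$. Since $F$ is closed, $\bar x$ is a minimizer.

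Along this subsequence, $D(\bar x,c_j)\to0$. For interior blocks of $\bar x$ this follows from continuity. If $\bar x^i=a$, then $\omega_i'(y)\le0$ for $y$ near $a$, and
\[
0\le D_{\omega_i}(a,y)\le\omega_i(a)-\omega_i(y)\to0\qquad(y\downarrow a).
\]
By monotonicity, $\mathcal E_{\bar x}(c_j)\to0$ along the whole sequence.

Lemma~\ref{lem:kappa} now gives $3+10\kappa(\bar x,\mathcal E_{\bar x}(c_j))\le\alpha$ for all large $j$. For these $j$, Theorem~\ref{thm:block} applies with minimizer $\bar x$ and starting point $c_j$. It yields
\[
4^j\bigl(F(y_j)-F^*\bigr)\le\frac{2(\alpha+1)}\lambda\,\mathcal E_{\bar x}(c_j)\to0 .
\]
Since $T^2<64\cdot4^j$, the limit follows.
\end{proof}

\section{Limits of the Untested Method}\label{sec:limits}

We return to the scheme~\eqref{eq:di}. Our first result shows that the trajectory condition of~\cite{chen} cannot simply be dropped. It covers the weights~\eqref{eq:weights}, and also $\mu_k=k/(k+\alpha)$ for every $\alpha>0$.

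\begin{theorem}[Divergence for the Shannon entropy]\label{thm:diverge}
Let $\mu_k\in(0,1]$ for $k\ge1$, with $\mu_k\ge1/2$ for all large $k$. Let $\omega$ be the Shannon entropy on $\R_+^4$. With indices modulo four, put
\[
(Ax)_i=(1-\epsilon)x_i+\epsilon x_{i+1},\qquad
f(x)=\omega(x)-(1-\epsilon)\,\omega(Ax),\qquad h=0,\qquad\lambda=1 .
\]
Then $f$ is $1$-smooth and $\epsilon$-strongly convex relative to $\omega$, with minimizer $(1,1,1,1)$. For all sufficiently small $\epsilon>0$, the iterates~\eqref{eq:di} started at $u_0=\epsilon^{-2}(1,1,0,0)$ satisfy
\[
\liminf_{k\to\infty}\bigl(F(x_k)-F^*\bigr)\ge\epsilon .
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:diverge}.
\end{proof}

Our second result shows that~\eqref{eq:chen} is sharp up to a constant.

\begin{theorem}[The logarithm is attained]\label{thm:log}
Let $N\ge16^3$ and $S=\lfloor\log_{16}N\rfloor-2$. On $\R^{2S+1}$ there are a separable smooth kernel with $H\in C^3$, a convex piecewise linear function $F=h$, and a starting point for which \eqref{eq:di}--\eqref{eq:weights} with $\lambda=1$ satisfy
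\[
E_0\le4,\qquad\max_{1\le k\le N}\eta_k\le1000,\qquad t_N^2\bigl(F(x_N)-F^*\bigr)\ge S/2 .
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:log}.
\end{proof}

In these examples the iterates move far from the minimizer. For bounded trajectories, which are the sufficient condition for $\sup_k\eta_k<\infty$ given in~\cite[Appendix~A.3]{chen}, the logarithm can be removed without changing the method.

\begin{proposition}[Bounded trajectories]\label{prop:bounded}
Consider \eqref{eq:di}--\eqref{eq:weights} with $H\in C^3(\R^n)$. If $(u_k)$ and $(d_k)$ are bounded, then $F(x_N)-F^*=\cO(N^{-2})$.
\end{proposition}

\begin{proof}
Use the notation of Section~\ref{sec:energy}. Since $u_k-u_{k-1}=\cO(1/k)$, Taylor's formula shows that $K_k$, $J_k$ and $D(x_k,x_{k-1})$ are $\cO(k^{-2})$, and that $J_k\le K_k+\cO(k^{-3})$. Also $\Delta_k=\cO(1/k)$ and $1-\mu_k=\cO(1/k)$. Identity~\eqref{eq:identity} holds with $\mu_k$ in place of $\beta_k$. Hence Lemma~\ref{lem:descent} gives
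\[
\phi_{k+1}\le\Delta_k-\Delta_{k+1}+\cO(k^{-2}),\qquad W_{k+1}\le W_k+\cO(k^{-3}).
\]
Summing the first inequality over $N/2\le k<N$ produces an index $k\in(N/2,N]$ with $W_k=\cO(N^{-2})$. The second inequality carries this bound to $W_N$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A test on three Bregman divergences turns the conditional rate of dual-inertial methods into an a priori one and removes its logarithm. For regular kernels, the error is $o(T^{-2})$ in total proximal calls, with no condition on the trajectory, on the growth of the objective or on the location of the minimizers. Without a safeguard, the method can diverge.

Some questions remain open. Theorem~\ref{thm:anchor} does not say when the fast regime begins, and we do not know whether a single run of B-DI converges for every $\alpha>3$. Boundary minimizers of nonseparable kernels, such as the von Neumann entropy, are covered only by the $\cO(N^{-1})$ bound. Finally, the dimension in Theorem~\ref{thm:log} grows like $\log N$, so that theorem does not decide whether the logarithm occurs on one fixed instance.

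\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:diverge}}\label{app:diverge}

At large scale, each step lifts the lowest dual coordinate to the level of the highest. Momentum amplifies this jump as it travels around the four coordinates. We analyze this limit first and then show that its growth survives perturbation. Assume $0<\epsilon\le1/2$, and number the coordinates $0,\dots,3$.

\subsection{The Objective and the Limit Map}

The matrix $A$ is doubly stochastic, so Cauchy--Schwarz gives $\sum_i(Ay)_i^2/(Ax)_i\le\sum_iy_i^2/x_i$. Thus $\omega-\omega\circ A$ is convex. It follows that $f-\epsilon\omega$ and $\omega-f$ are convex. Since $\nabla f(\mathbf 1)=0$,
\begin{equation}\label{eq:gap}
F(e^u)-F^*\ge\epsilon D(e^u,\mathbf 1)=\epsilon\sum_i\bigl(1+(u_i-1)e^{u_i}\bigr).
\end{equation}
Each summand is nonnegative and has lower limit at least one as $|u_i|\to\infty$. It therefore suffices to prove that the dual iterates have oscillation $\osc u:=\max_iu_i-\min_iu_i$ tending to infinity.

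In dual coordinates, the proximal step is $\Theta(v)=(1-\epsilon)A^\top\log(Ae^v)$. Put $\widehat\Theta(v)_i=\max\{v_i,v_{i+1}\}$. The entries of $l=\log(Ae^v)$ lie between $\min v$ and $\max v$, and $0\le\widehat\Theta(v)_i-l_i\le\log(1/\epsilon)$. Since $\Theta(v)-l=(A^\top-I)l-\epsilon A^\top l$,
\begin{equation}\label{eq:approx}
\osc\bigl(\Theta(v)-\widehat\Theta(v)\bigr)\le3\epsilon\osc v+\log(1/\epsilon).
\end{equation}

Let $u$ be the current dual iterate and $b$ its last increment. Record
\[
\xi=(p_0,p_1,p_2,q_0,q_1,q_2),\qquad p_i=u_i-u_{i+1},\quad q_i=b_i-b_{i+1}.
\]
After every step, relabel coordinate $i$ as $i+1$. Both $\Theta$ and $\widehat\Theta$ commute with cyclic shifts, and adding a constant vector to $v$ changes them only by constant vectors. A step with momentum $\mu$ therefore defines a map $G_\mu$ of $\xi\in\R^6$. Using $\widehat\Theta$ in place of $\Theta$ defines a map $\widehat G_\mu$.

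The maps $\widehat G_\mu$ are positively homogeneous and Lipschitz, uniformly in $\mu\in[0,1]$. Write $G^{(j)}$ and $\widehat G^{(j)}$ for $j$-fold compositions with the same momenta. By~\eqref{eq:approx} and induction, their values at $\xi$ differ by at most $c_j(\epsilon\|\xi\|+\log(1/\epsilon))$. Hence, for each fixed $j$,
\begin{equation}\label{eq:limit}
t^{-1}G^{(j)}(t\xi)\to\widehat G^{(j)}(\xi)\qquad(\epsilon\to0),
\end{equation}
uniformly over $t\ge1/\epsilon$, bounded $\xi$ and all momenta in $[0,1]$.

\subsection{An Expanding Cone}

Suppose that $p_i+\mu q_i\ge0$ for $i=0,1,2$. Then $v=u+\mu b$ has nonincreasing entries. After relabeling, the limit step gives
\[
u'=(v_0,v_0,v_1,v_2),\qquad b'=(v_0-u_3,\ \mu b_0,\ \mu b_1,\ \mu b_2).
\]
Thus $\widehat G_\mu$ agrees at such points with the nonnegative linear map
\begin{equation}\label{eq:linear}
(p_0',p_1',p_2')=(0,\ p_0+\mu q_0,\ p_1+\mu q_1),\qquad
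(q_0',q_1',q_2')=(p_0+p_1+p_2,\ \mu q_0,\ \mu q_1).
\end{equation}
Put $\ell(\xi)=18p_1+9p_2+10q_0+4q_1$ and
\[
\mathcal Q_0=\{\xi\ge0:p_0=0,\ \ell(\xi)>0\},\qquad
\mathcal Q=\{\xi:p_0=0,\text{ the other five entries are positive}\}.
\]
Both sets are invariant under $\widehat G_\mu$ for $\mu>0$. For $\xi\in\mathcal Q_0$ and $\mu\ge1/2$,
\[
\ell(\widehat G_\mu\xi)=19p_1+10p_2+22\mu q_0+9\mu q_1\ge\tfrac{19}{18}\,\ell(\xi).
\]

The dependence graph of~\eqref{eq:linear} on $p_1,p_2,q_0,q_1$ contains the cycles $q_0\to p_1\to q_0$ and $q_0\to q_1\to p_2\to q_0$. It is therefore strongly connected and aperiodic. Since also $q_2'=\mu q_1$, there is an $m$ such that any $m$ steps with positive momenta map $\mathcal Q_0$ into $\mathcal Q$.

Let $\mathcal A$ be the set of all images of points of $\mathcal Q_0$ after $m$ steps with momenta in $[1/2,1]$, normalized so that $\ell=1$. The map~\eqref{eq:linear} does not depend on $q_2$, so the initial points may be restricted to the compact set where $q_2=0$ and $\ell=1$. Hence $\mathcal A$ is a compact subset of $\mathcal Q\cap\{\ell=1\}$.

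\subsection{Perturbation}

Choose a compact neighborhood $\mathcal B$ of $\mathcal A$ in $\mathcal Q\cap\{\ell=1\}$. Let $\mathcal B_\sigma$ be obtained from $\mathcal B$ by allowing $|p_0|\le\sigma$. Consider $m$ limit steps with momenta in $[1/2,1]$.

For initial points in $\mathcal B$, the quantities $p_i+\mu q_i$ and $p_1$ have a uniform positive lower bound at each step. The same holds on $\mathcal B_\sigma$ for small $\sigma$, so all $m$ steps are given by~\eqref{eq:linear}. The final point then has $p_0=0$, and it lies within $\cO(\sigma)$ of $\bigcup_{t\ge19/18}t\mathcal A$. Fix $\sigma$ so small that the compact set of final points lies in the interior of $\bigcup_{t\ge1.05}t\mathcal B_\sigma$.

By~\eqref{eq:limit}, the following holds for all small $\epsilon$ and all $t\ge1/\epsilon$. Any $m$ true steps with momenta in $[1/2,1]$ map $t\mathcal B_\sigma$ into $\bigcup_{t'\ge1.05t}t'\mathcal B_\sigma$, and $p_1\ge ct$ throughout these steps, for a constant $c>0$.

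It remains to enter this region. The initial state is $\epsilon^{-2}\xi_0$, with $\xi_0=(0,1,0,0,0,0)\in\mathcal Q_0$. The initial increment is zero, so we may set $\mu_0=1$. Choose $k_0\ge m$ such that $\mu_k\ge1/2$ for all $k\ge k_0-m$. The limit orbit of $\xi_0$ stays in $\mathcal Q_0$. At time $k_0$ it lies in $t_*\mathcal A$ for some $t_*>0$ independent of $\epsilon$. By~\eqref{eq:limit}, for small $\epsilon$ the true state at time $k_0$ lies in $t\mathcal B_\sigma$ with $t\ge t_*\epsilon^{-2}/2\ge1/\epsilon$. Iterating the preceding paragraph gives $p_1\to\infty$. The oscillation therefore tends to infinity, and~\eqref{eq:gap} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:log}}\label{app:log}

We prescribe the dual trajectory first, and then construct an objective that produces it. Let
\[
H(u)=\sum_i\Bigl(\tfrac14[u_i]_+^4+\tfrac\sigma2u_i^2\Bigr),\qquad\text{so that}\qquad x_i=[u_i]_+^3+\sigma u_i .
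\]
The parameter $\sigma>0$ will be chosen last. The function $H$ is $C^3$, and $\omega=H^*$ is a smooth kernel.

\subsection{The Dual Trajectory}

Put $b_k=u_k-u_{k-1}$ and $s_k=u_k+(t_k-1)b_k$, so that $d_k=s_k-u_{k-1}$. Given \emph{forces} $g_1,\dots,g_N$, define
\begin{equation}\label{eq:force}
b_{k+1}=\mu_kb_k-g_{k+1},\qquad b_0=0,\qquad u_0=-\mathbf 1 .
\end{equation}
By~\eqref{eq:optimality}, this is the DI trajectory whenever $g_k\in\partial F(x_k)$ for $1\le k\le N$. From $t_{k+1}^2-t_{k+1}=t_k^2$ we get
\[
s_{k+1}=s_k-t_{k+1}g_{k+1},\qquad t_{k+1}^2u_{k+1}=t_k^2u_k+t_{k+1}s_{k+1}.
\]
While no force acts on a coordinate, its values of $s_k$ and $t_k^2(s_k-u_k)$ stay constant.

Let $k_j=16^{j+2}$ for $0\le j\le S$, so that $k_S\le N$. Since $1+k/2\le t_k\le1+k$,
\[
t_{k_j}\ge7\,t_{k_{j-1}+2}\quad(j\ge1),\qquad 0.98\le\mu_k\le1\quad(k\ge k_0).
\]
There are $S+1$ \emph{drivers} $a_0,\dots,a_S$ and $S$ \emph{recorders} $r_1,\dots,r_S$ among the coordinates. We apply the following forces.
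\begin{enumerate}
\item At step $1$, driver $0$ receives $-3/t_1$.
\item For $0\le j<S$, at each of the steps $k_j+1$ and $k_j+2$, driver $j+1$ and recorder $j+1$ receive $-\pi_j$, where $\pi_j=3/(t_{k_j+1}+t_{k_j+2})$.
\item At the same two steps, driver $j$ receives $c_j=\frac35v_j$, where $v_j$ is its increment at time $k_j$.
\item At every step, each recorder receives $\epsilon=1/(2t_N^2)$.
\end{enumerate}
The recursion~\eqref{eq:force} is linear, so we can examine these forces separately.

Forces 1 and 2 raise the value of $s$ in the affected coordinate from $-1$ to $2$. Under these forces alone, the dual coordinate increases toward $2$. For index $j$, it lies in $[2-3/49,2)$ from time $k_j$ on. In particular, $0<(t_{k_j}-1)v_j\le3/49$. Driver $0$ has dual value $2-3/t_k^2$ up to time $k_0$, which is below one for $k=1$ and above one for $k\ge2$. At times $k_j+1$ and $k_j+2$, the coordinates of index $j+1$ have dual values at most $-1+3\pi_j<0$.

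Force 3 turns driver $j$ around. Let $\bar u_j$ be its dual value at time $k_j$. In units of $v_j$, its next three increments lie in
\[
[0.38,\,0.4],\qquad[-0.228,\,-0.2],\qquad[-0.228,\,-0.196].
\]
Afterwards it decreases toward
\[
2-\tfrac35v_j(t_{k_j+1}+t_{k_j+2})\ge2-\tfrac95\cdot\tfrac3{49}>1 .
\]
Thus its dual value is strictly above $\bar u_j+v_j/10$ at times $k_j+1$ and $k_j+2$, and strictly below at all other times. Set $\tau_j=(\bar u_j+v_j/10)^3>1$.

Force 4 makes a nonpositive contribution to every increment. Up to time $N$, it lowers each recorder by at most $\epsilon\sum_{k=1}^Nt_k=\epsilon(t_N^2-1)<1/2$. The dual value of a recorder therefore always exceeds $-2$, and it exceeds one at time $N$.

\subsection{The Objective and the Bounds}

In primal coordinates, define
\[
F=\frac3{t_1}[1-a_0]_+
+\sum_{j=0}^{S-1}\bigl[c_j(a_j-\tau_j)-\pi_j(a_{j+1}+r_{j+1})\bigr]_+
+\epsilon\sum_{j=1}^S[r_j+2\sigma]_+ .
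\]
The dual trajectory does not depend on $\sigma$. Evaluate the brackets along it at times $1,\dots,N$, first with $\sigma=0$. The argument of the first bracket is positive at time $1$ and negative afterwards. The argument of the $j$th bracket in the middle sum is positive at times $k_j+1$ and $k_j+2$, and negative otherwise. These finitely many strict inequalities persist for small $\sigma>0$. For $\sigma>0$, the arguments in the last sum are always positive. Hence $\nabla F(x_k)=g_k$, and we have constructed the DI trajectory of $F$.

For small $\sigma$, the point $x^*$ with $a_0=1$, $a_j=-\sigma$ and $r_j=-2\sigma$ for $j\ge1$ has $F(x^*)=0$. It is therefore a minimizer. Since $x_0=-\sigma\mathbf 1$ and the one-dimensional kernel has value at most $3/4$ at $1$,
\[
\limsup_{\sigma\downarrow0}E_0\le\frac3{t_1}+\frac34+1<4 .
\]
Fix $\sigma$ small enough for all these requirements. At time $N$ every recorder exceeds one, so $F(x_N)-F^*\ge\epsilon S=S/(2t_N^2)$.

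Finally, every coordinate of $u_k$ and $s_k$ is at most $2$. The third derivative of each summand of $H$ thus lies in $[0,12]$ on the relevant segments, and $\eta_k\le12\sum_i[d_{k,i}]_+^3$. Forces 3 and 4 only lower $d_k=t_kb_k$, so we may ignore them. Then every entry of $d_k$ is at most $3$. For a coordinate of index $j\ge1$, the entry vanishes for $k\le k_{j-1}$ and is at most $3\cdot49^{-i}$ for $k>k_{j-1+i}$. Therefore
\[
\eta_k\le12\Bigl(27+2\cdot27\sum_{i\ge0}49^{-3i}\Bigr)<1000,
\]
which completes the proof.\qed

\end{document}
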